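\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\size}[1]{\left\vert #1 \right\vert}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\MP}{\mathrm{MP}(\mathbb{R})}
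\newcommand{\A}{\mathfrak{A}}

\title[The mantle above a supercompact cardinal]
{The mantle and the maximality principle above a supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Set-theoretic geology, Mantle, Maximality principle, Stationary tower, Supercompact cardinal}
\subjclass[2020]{Primary 03E35, 03E40, 03E55}

\begin{document}

\begin{abstract}
Very large cardinals make the mantle close to the universe, and for this reason they refute the necessary maximality principle. Usuba asked whether that principle is consistent with a supercompact cardinal. We show that the mantle can stay far from the universe for a very long way above a supercompact cardinal. Relative to large cardinals, it is consistent that $\ka$ is supercompact, $\Omega>\ka$ is measurable, and (1) every uncountable cardinal below $\Omega$ is supercompact in the mantle, (2) the maximality principle with real parameters holds after collapsing any cardinal below $\Omega$ to $\om$. This is a partial answer to the question. We also identify an obstacle to removing the bound $\Omega$.
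\end{abstract}
\maketitle

\section{Introduction}

An inner model $W$ of ZFC is a \emph{ground} if $V$ is a set-generic extension of $W$. The intersection of all grounds is the \emph{mantle} $\M$ (Fuchs--Hamkins--Reitz \cite{FHR}). Usuba \cite{U1} proved that the grounds are downward set-directed, so that $\M$ is a forcing invariant model of ZFC. One would like to know how close to $V$ large cardinals force this model to be.

For very large cardinals the answer is known. If there is a hyper-huge cardinal (\cite{U1}), or just an extendible cardinal $\ka$ (\cite{U2}), then $\M$ is a ground. The proof shows that $\M$ and $V$ have the same cardinals above $\beth_\om(\ka)$. For $\HOD$, a smaller cardinal already has a strong effect. By Woodin's $\HOD$ dichotomy (\cite{WDR}), extended to strongly compact cardinals by Goldberg \cite{Go}, either $\HOD$ is close to $V$ starting right at the large cardinal, or it is far from $V$ on a whole final segment of the ordinals.

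The closeness of the mantle is tied to the following principles of Hamkins \cite{Ha}.

\begin{define}
A statement is \emph{necessary} if every poset forces it. $\MP$ is the scheme asserting that, for every real $x$, if some poset forces that $\varphi(x)$ is necessary, then $\varphi(x)$ is true. The \emph{necessary maximality principle} $\square\MP$ asserts that every poset forces $\MP$.
\end{define}

If $\col(\om,\la)$ forces $\MP$, then $\M$ contains only $\la$ many subsets of $\la$ (see Lemma \ref{few}). So $\square\MP$ fails whenever $\M$ is a ground, and a collapse $\col(\om,\la)$ witnesses the failure. Usuba \cite[Section 7]{U1} asked whether $\square\MP$ is consistent with a supercompact cardinal.

The difficulty lies at the singular cardinals above the supercompact, whose successors must all be miscomputed by the mantle. The usual tool for such purposes is supercompact Radin forcing, as in Cummings--Friedman--Golshani \cite{CFG}. It has been used \emph{below} a supercompact cardinal (Goldberg--Osinski--Poveda \cite{GOP}; see also Jakob--Kaplan--Poveda \cite{JKP}), but it destroys the supercompactness of smaller cardinals. Very recently Poveda \cite{Po} proved a preservation theorem for the stationary tower (Fact \ref{poveda}), and observed that it refutes Magidor's conjecture on changing cofinalities above a supercompact cardinal.

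In this paper we construct one condition of the stationary tower that controls all the cardinals of a long initial segment of the extension, together with all their subsets.

\begin{thm}\label{tower}
Let $\theta<\Omega<\delta$ be such that:
\begin{itemize}
\item $\theta$ is an uncountable limit cardinal and GCH holds below $\theta$,
\item some normal measure on $\Omega$ contains a set $C$ of supercompact cardinals,
\item $\delta$ is a Woodin cardinal.
\end{itemize}
Then there is $p\in\bbP_{<\delta}$ such that, whenever $G\ni p$ is generic and $j:V\to N$ is the generic embedding, the following hold in $V[G]$:
\begin{enumerate}
\item $j(\theta)=\Omega$, and $j$ embeds $V_\theta$ elementarily into $V[G]_\Omega$.
\item Every uncountable cardinal below $\Omega$ belongs to $C$.
\item If $\la<\Omega$ is an infinite cardinal and $A\subseteq\la$, then $A\in V[g]$ for some $g$ that is $V$-generic for a poset in $V$ of rank $<\la^+$.
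\end{enumerate}
\end{thm}

Together with Poveda's theorem, this gives our main result.

\begin{thm}\label{main}
If ZFC $+$ GCH is consistent with a Vop\v{e}nka cardinal, then it is consistent with the existence of a supercompact cardinal $\ka$ and a measurable cardinal $\Omega>\ka$ such that:
\begin{enumerate}
\item Every uncountable cardinal below $\Omega$ is supercompact in the mantle.
\item $\MP$ holds, and $\col(\om,\la)$ forces $\MP$ for every infinite $\la<\Omega$.
\item The mantle is a ground.
\end{enumerate}
\end{thm}

By (1) and (3), the $\HOD$ dichotomy for a supercompact cardinal has no analogue for the mantle. The measurability of $\Omega$ is only an example: $\Omega$ inherits the local large cardinal properties of $\theta$.

Theorem \ref{main} falls short of answering Usuba's question in two respects. It deals with collapses rather than with all posets, and only with those below $\Omega$. In the last section we show that any model without the bound must have a further, rather strong, property.

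\begin{thm}\label{limit}
Suppose there is a strongly compact cardinal and $\col(\om,\la)$ forces $\MP$ for every infinite $\la$. Then there is a closed unbounded class of cardinals $\gamma$ such that, if $\cf(\gamma)=\om$, no inner model of ZFC that computes $\gamma^+$ correctly is contained in all the grounds given by posets of size $<\gamma$.
\end{thm}

\section{Basic materials}

For a transitive model $N$, we write $N_\alpha$ for the set of its elements of rank $<\alpha$. We use the L\'evy--Solovay theorem on small forcing freely.

\begin{fact}[Usuba \cite{U1}, \cite{U2}]\label{usuba}
\leavevmode
\begin{enumerate}
\item Any set many grounds have a common ground.
\item $\M$ is a model of ZFC, and $\M^{V[G]}=\M$ for every set-generic extension $V[G]$.
\item If there is an extendible cardinal, then $\M$ is a ground.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 15.43]{Je}}]\label{inter}
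If $W$ is a model of ZFC with $V\subseteq W\subseteq V[G]$ for a set-generic $G$, then $V$ is a ground of $W$ and $W$ is a ground of $V[G]$.
\end{fact}

Let $S$ be an infinite set. A family $a\subseteq\p(S)$ is \emph{stationary in $\p(S)$} if every structure on $S$ in a countable language has an elementary substructure whose universe is in $a$. In this case $\bigcup a=S$.

\begin{note}\label{lift}
\leavevmode
\begin{enumerate}
\item If $a$ is stationary in $\p(S)$ and $S\subseteq T$, then
\[
\{Z\subseteq T: Z\cap S\in a,\ \size{Z}=\size{Z\cap S}\}
\]
is stationary in $\p(T)$. To see this, Skolemize a given structure on $T$, choose an infinite member of $a$ that is closed under all Skolem terms as far as their values lie in $S$, and take its Skolem hull.
\item Let $\chi$ be inaccessible and $a,S\in X\prec V_\chi$ with $a\subseteq\p(S)$. If $X\cap S\in a$, then $a$ is stationary in $\p(S)$. This is because $X\cap S$ is elementary in every structure on $S$ that belongs to $X$.
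\end{enumerate}
\end{note}

For stationary $a$ and $b$, let $b\le a$ mean that $\bigcup a\subseteq\bigcup b$ and $Z\cap\bigcup a\in a$ for all $Z\in b$. The \emph{stationary tower} $\bbP_{<\delta}$ consists of the stationary sets in $V_\delta$ with this order. See Larson \cite[Chapter 2]{La} for the next fact.

\begin{fact}[Woodin]\label{woodin}
Let $\delta$ be a Woodin cardinal and $G\subseteq\bbP_{<\delta}$ generic. In $V[G]$ there is an elementary embedding $j:V\to N$ into a transitive class, the \emph{generic embedding}, such that:
\begin{enumerate}
\item $j(\delta)=\delta$, $\delta$ is inaccessible in $V[G]$, and $N_\delta=V[G]_\delta$.
\item For $a\in\bbP_{<\delta}$, $a\in G$ if and only if $j``\bigcup a\in j(a)$.
\end{enumerate}
\end{fact}

\begin{fact}[{Poveda \cite[Theorem 2.1]{Po}}]\label{poveda}
Let $\delta$ be supercompact, $G\subseteq\bbP_{<\delta}$ generic, and $j:V\to N$ the generic embedding. Let $\varphi$ be a $\Pi_2$ formula and $x\in N$. If, in $N$, every $\delta$-directed closed poset forces $\varphi(x)$, then $\varphi(x)$ holds in $V[G]$.
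\end{fact}

\section{Towers of narrow sets}

Throughout this section $\chi$ is an inaccessible cardinal, and $\A$ is an expansion of $\seq{V_\chi,\in}$ in a countable language. A \emph{model} is an elementary substructure of $\A$. Our aim is to enlarge a model, without changing its cardinality, so that it induces a generic filter over its own transitive collapse.

If $X$ is a model, $S\in X$, and $E\subseteq S$, put
\[
X[E]=\{f(s): f\in X\text{ is a function on }S^{<\om},\ s\in E^{<\om}\}.
\]
Since $\chi$ is inaccessible, every function from $S^{<\om}$ into $V_\chi$ belongs to $V_\chi$. So the Tarski--Vaught test shows that $X[E]$ is a model. It includes $X\cup E$ and has cardinality $\size{X}+\size{E}$.

\begin{define}
For models $X,Y$ and an inaccessible $\beta\in X$, we write $X\sqsubseteq_\beta Y$ if $X\subseteq Y$ and $Y\cap V_\xi=X\cap V_\xi$ for every $\xi\in X\cap\beta$.
\end{define}

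This relation is transitive, and the union of a $\sqsubseteq_\beta$-chain is $\sqsubseteq_\beta$-above each member of the chain. The following lemma is well known.

\begin{lemma}\label{meas}
Let $X$ be a model, $U\in X$ a normal measure on $\beta$, and $\size{X}<\beta$. Let $\zeta\in\bigcap(U\cap X)$ and $Y=X[\{\zeta\}]$. Then $X\sqsubseteq_\beta Y$ and $Y\cap\zeta=X\cap\beta$.
\end{lemma}

\begin{proof}
A subset of $\beta$ in $X$ belongs to $U$ if and only if it contains $\zeta$. In particular $X\cap\beta\subseteq\zeta$. Every element of $Y$ has the form $f(\zeta)$ with $f\in X$ and $\dom(f)=\beta$. Suppose $f(\zeta)\in V_\xi$ for some $\xi\in X\cap\beta$, or $f(\zeta)\in\zeta$. By the completeness or the normality of $U$, respectively, $f$ is constant on a set in $U\cap X$. Hence $f(\zeta)\in X$.
\end{proof}

The full tower is of no use for our purpose, since meeting its dense sets forces the cardinality of a model to grow. We cannot restrict it to sets of a fixed size $\la$ either, because $\la$ will usually not belong to the model. Instead we let each set carry its own bound.

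\begin{define}
Let $\om\le\eta<\beta$, with $\beta$ inaccessible.
\begin{enumerate}
\item A set $Z$ is \emph{$\eta$-narrow} if $\size{Z}=\size{Z\cap\eta}$.
\item $\bbT(\eta,\beta)$ is the set of all $a$ such that, for some $\xi$ with $\eta<\xi<\beta$, $a$ is stationary in $\p(V_\xi)$ and consists of $\eta$-narrow sets. It is ordered as in the stationary tower.
\item A set $X$ \emph{captures} $D\subseteq\bbT(\eta,\beta)$ if there is $a\in D\cap X$ with $X\cap\bigcup a\in a$.
\item A model $X$ is \emph{generic at $(\eta,\beta)$} if $\eta,\beta\in X$, the set $X\cap V_\beta$ is $\eta$-narrow, and $X$ captures every dense subset of $\bbT(\eta,\beta)$ that belongs to $X$.
\end{enumerate}
\end{define}

\begin{note}\label{local}
Whether a model $X$ is generic at $(\eta,\beta)$ depends only on $X\cap V_{\beta+1}$.
\end{note}

The next proof adapts Woodin's capturing argument (\cite[Section 2.5]{La}), in the form for supercompact cardinals given in \cite[Lemma 2.8]{Po}.

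\begin{lemma}\label{capture}
Let $X$ be an $\eta$-narrow model with $\eta,\beta\in X$, where $\eta<\beta$ and $\beta$ is $2^\beta$-supercompact. Let $D\in X$ be dense in $\bbT(\eta,\beta)$. Then there is a model $Y$ such that $X\sqsubseteq_\beta Y$, $\size{Y}=\size{X}$, and $Y$ captures $D$.
\end{lemma}

\begin{proof}
Say that $Z\prec V_{\beta+1}$ is \emph{good} if there is $Z'\prec V_{\beta+1}$ such that $Z\subseteq Z'$, $\size{Z'}=\size{Z}$, $Z'\cap V_\xi=Z\cap V_\xi$ for all $\xi\in Z\cap\beta$, and $Z'$ captures $D$. Let $b$ be the set of all $\eta$-narrow $Z\prec V_{\beta+1}$ that are not good.

\begin{claim}
$b$ is not stationary in $\p(V_{\beta+1})$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose it is. Take an elementary $k:V\to M$ with critical point $\beta$ such that $M$ is closed under $2^\beta$-sequences. Then $b$ and $k\restriction V_{\beta+1}$ belong to $M$, and $b$ is a condition of $k(\bbT(\eta,\beta))=\bbT(\eta,k(\beta))^M$. Choose $a\in k(D)$ with $a\le b$.

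By Note \ref{lift}(1) in $M$, there is $Z^*\prec M_{k(\beta)+\om}$ in $M$ which contains $a$, $k(\beta)$, and $k\restriction V_{\beta+1}$ as elements, and satisfies
\[
Z^*\cap\bigcup a\in a,\qquad \size{Z^*}=\size{Z^*\cap\bigcup a}.
\]
Put $Z=Z^*\cap V_{\beta+1}$ and $Z'=Z^*\cap M_{k(\beta)+1}$. Then $Z'\prec M_{k(\beta)+1}$, and $Z\in b$ because $a\le b$. The members of $a$ and of $b$ are $\eta$-narrow, so
\[
\size{Z'}=\size{Z^*\cap\eta}=\size{Z}<\beta.
\]
Hence $k(Z)=k``Z$. This set is included in $Z'$, since $k\restriction V_{\beta+1}\in Z^*$. Moreover $k(Z)\cap k(\beta)=Z\cap\beta$, and for $\xi\in Z\cap\beta$ we have
\[
Z'\cap V_\xi=Z\cap V_\xi=k(Z)\cap V_\xi.
\]
Finally, $a$ witnesses that $Z'$ captures $k(D)$. So in $M$ the set $k(Z)$ is good with respect to $k(\beta)$ and $k(D)$. This contradicts $k(Z)\in k(b)$.
\end{proof}

We have $b\in X$, so $X\cap V_{\beta+1}\notin b$ by the claim and Note \ref{lift}(2). As $X\cap V_{\beta+1}$ is $\eta$-narrow and elementary in $V_{\beta+1}$, it is good. Let $Z'$ be a witness, and put $Y=X[Z'\cap V_\beta]$. Then $\size{Y}=\size{X}$, and it is enough to show that $Y\cap V_\beta\subseteq Z'$.

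Suppose $f(s)\in V_\beta$, where $f\in X$ and $s\in(Z'\cap V_\beta)^{<\om}$. Replacing the values of $f$ outside $V_\beta$ by $\emptyset$, we may assume that $f\subseteq V_\beta$. Then $f\in X\cap V_{\beta+1}\subseteq Z'$ and $s\in Z'$, so $f(s)\in Z'$.
\end{proof}

\begin{cor}\label{generic}
Let $X,\eta,\beta$ be as in Lemma \ref{capture}. There is a model $Y$, generic at $(\eta,\beta)$, with $X\sqsubseteq_\beta Y$ and $\size{Y}=\size{X}$.
\end{cor}

\begin{proof}
Every extension of $X$ of the same cardinality is $\eta$-narrow. So we can apply Lemma \ref{capture} along a continuous $\sqsubseteq_\beta$-chain of length $\size{X}$ to capture all dense sets in $X$. Once captured, a set is captured by every $\sqsubseteq_\beta$-extension. Repeat this $\om$ times and take the union.
\end{proof}

\begin{lemma}\label{decode}
Let $X$ be generic at $(\eta,\beta)$, let $\pi:X\to\overline{X}$ be the transitive collapse, and put $\bbT=\bbT(\eta,\beta)$ and
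\[
g=\{\pi(a): a\in\bbT\cap X,\ X\cap\textstyle\bigcup a\in a\}.
\]
\begin{enumerate}
\item $g$ is an $\overline{X}$-generic filter on $\pi(\bbT)$, a poset of rank at most $\pi(\beta)$.
\item Suppose $e\in X$ is a function, $i\in\dom(e)\cap\pi(\beta)$, and $e(i)\subseteq\pi(\eta)$. Then $e(i)\in\overline{X}[g]$.
\end{enumerate}
\end{lemma}

In (2) we do not assume that $i$ belongs to $X$.

\begin{proof}
(1). It is clear that $g$ is upward closed and meets every dense set in $\overline{X}$. Suppose $\pi(a),\pi(b)\in g$ and $\bigcup a\subseteq\bigcup b$. Put $c=\{Z\in b: Z\cap\bigcup a\in a\}$. Then $c\in X$ and $X\cap\bigcup b\in c$. By Note \ref{lift}(2), $c\in\bbT$. So $\pi(c)\in g$ is a common extension of $\pi(a)$ and $\pi(b)$.

(2). Let $\zeta=\pi^{-1}(i)$, and take $\xi\in X\cap\beta$ above $\eta$ and $\zeta$. For $\nu<\eta$, let $a_\nu$ be the set of all $\eta$-narrow $Z\subseteq V_\xi$ such that
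\[
\ot(Z\cap\zeta)\in\dom(e)\quad\text{and}\quad \ot(Z\cap\nu)\in e(\ot(Z\cap\zeta)).
\]
The sequence $\vec a=\seq{a_\nu:\nu<\eta}$ belongs to $X$. The set $X\cap V_\xi$ is $\eta$-narrow, and $\ot(X\cap\nu)=\pi(\nu)$ for every ordinal $\nu\in X$. So, for $\nu\in X\cap\eta$,
\[
\pi(\nu)\in e(i)\iff X\cap V_\xi\in a_\nu\iff\pi(a_\nu)\in g,
\]
where the second equivalence uses Note \ref{lift}(2). Therefore
\[
e(i)=\{\tau<\pi(\eta):\pi(\vec a)(\tau)\in g\}\in\overline{X}[g].\qedhere
\]
\end{proof}

\section{Controlling all cardinals at once}

In this section we prove Theorem \ref{tower}. We keep the conventions of the previous section, and first treat a single successor cardinal.

\begin{lemma}\label{step}
Let $X$ be an $\eta$-narrow model of cardinality $\la$ with $\eta,\beta\in X$, where $\beta>\eta$ is supercompact. Then there is a model $Y$ such that:
\begin{enumerate}
\item $X\sqsubseteq_\beta Y$ and $\size{Y}=\ot(Y\cap\beta)=\la^+$.
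\item $Y$ is generic at $(\eta,\beta')$ for a set of $\beta'$ that is cofinal in $Y\cap\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cardinals $\beta'$ that are $2^{\beta'}$-supercompact are unbounded in $\beta$. We build a continuous $\sqsubseteq_\beta$-chain $\seq{X_i:i<\la^+}$ of models of cardinality $\la$, with $X_0=X$. All these models are $\eta$-narrow.

Given $X_i$, Lemma \ref{meas} yields a model $X'\sqsupseteq_\beta X_i$ of cardinality $\la$ and an ordinal $\zeta\in X'\cap\beta$ above all elements of $X_i\cap\beta$. Let $\beta_i$ be the least cardinal above $\zeta$ that is $2^{\beta_i}$-supercompact. Then $\beta_i\in X'\cap\beta$. By Corollary \ref{generic}, there is a model $X_{i+1}\sqsupseteq_{\beta_i}X'$ of cardinality $\la$ that is generic at $(\eta,\beta_i)$. Since $X_i\cap\beta\subseteq X'\cap\beta_i$, we have $X_i\sqsubseteq_\beta X_{i+1}$.

Let $Y=\bigcup_{i<\la^+}X_i$. As $\beta_i+1\in X_{i+1}\cap\beta$, we have $Y\cap V_{\beta_i+1}=X_{i+1}\cap V_{\beta_i+1}$. So $Y$ is generic at $(\eta,\beta_i)$ by Note \ref{local}. The sequence $\seq{\beta_i:i<\la^+}$ is increasing and cofinal in $Y\cap\beta$, and each $Y\cap\beta_i$ has cardinality $\la$. Hence $\ot(Y\cap\beta)=\la^+$.
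\end{proof}

\begin{prop}\label{stat}
Let $\theta,\Omega,C$ be as in Theorem \ref{tower}, and let $\chi>\Omega$ be inaccessible. Let $p$ be the set of all $X\prec V_\chi$ with $\Omega,C\in X$ whose transitive collapse $\pi:X\to\overline{X}$ satisfies the following:
\begin{enumerate}
\item $\pi(\Omega)=\theta$.
\item Every uncountable cardinal below $\theta$ belongs to $\pi(C)$.
\item For every infinite cardinal $\la<\theta$ and every $A\subseteq\la$, there is an $\overline{X}$-generic filter $g$, for a poset in $\overline{X}$ of rank $<\la^+$, with $A\in\overline{X}[g]$.
\end{enumerate}
Then $p$ is stationary in $\p(V_\chi)$.
\end{prop}

\begin{proof}
Given $\A$, we look for a model in $p$. Fix a normal measure $U$ on $\Omega$ with $C\in U$. By GCH below $\theta$, there is a function $e$ on $\theta$ which maps $[\la,\la^+)$ onto $\p(\la)$ for every infinite cardinal $\la<\theta$.

By recursion on the infinite cardinals $\la\le\theta$, we define a $\sqsubseteq_\Omega$-chain of models $X_\la$ with
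\[
\size{X_\la}=\size{X_\la\cap\Omega}=\la.
\]
Let $X_\om$ be a countable model containing $\theta,\Omega,C,U,e$. At limit cardinals we take unions.

Suppose $X_\la$ is defined and $\la<\theta$. Choose $\eta_\la\in\bigcap(U\cap X_\la)$, and put $X'_\la=X_\la[\{\eta_\la\}]$. Then $\eta_\la\in C$, and by Lemma \ref{meas},
\[
X_\la\sqsubseteq_\Omega X'_\la,\qquad X'_\la\cap\eta_\la=X_\la\cap\Omega.
\]
In particular $X'_\la$ is $\eta_\la$-narrow. Let $\beta_\la$ be the least element of $C$ above $\eta_\la$; it belongs to $X'_\la$. Let $X_{\la^+}$ be the model that Lemma \ref{step} gives for $X'_\la$, $\eta_\la$, and $\beta_\la$. Since $X_\la\cap\Omega\subseteq X'_\la\cap\beta_\la$, we have $X_\la\sqsubseteq_\Omega X_{\la^+}$. This completes the recursion.

Put $X=X_\theta$. For every infinite cardinal $\la<\theta$ we have
\begin{equation}\label{frozen}
X\cap V_{\beta_\la}=X_{\la^+}\cap V_{\beta_\la},\qquad X\cap\eta_\la=X_\la\cap\Omega.
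\end{equation}

We check (1) and (2). By \eqref{frozen} and Lemma \ref{step}, $\pi(\beta_\la)=\la^+$, so $\la^+\in\pi(C)$. Now let $\la\le\theta$ be an uncountable limit cardinal. Every proper initial segment of $X_\la\cap\Omega$ is included in some $X_\mu$ with $\mu<\la$, and so has cardinality $<\la$. Hence $\ot(X_\la\cap\Omega)=\la$. For $\la=\theta$ this is (1). For $\la<\theta$, it follows from \eqref{frozen} that $\la=\pi(\eta_\la)\in\pi(C)$.

For (3), let $A\subseteq\la$, and take $i<\la^+=\pi(\beta_\la)$ with $A=e(i)$. By Lemma \ref{step}, \eqref{frozen}, and Note \ref{local}, there is $\beta'\in X\cap\beta_\la$ such that $i<\pi(\beta')$ and $X$ is generic at $(\eta_\la,\beta')$. We have $A\subseteq\la\le\pi(\eta_\la)$ and $\pi(\beta')<\la^+$. So Lemma \ref{decode} provides the required filter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Take an inaccessible $\chi$ with $\Omega<\chi<\delta$, and let $p$ be as in Proposition \ref{stat}. Then $p\in\bbP_{<\delta}$. If $p\in G$, then $j``V_\chi\in j(p)$ by Fact \ref{woodin}. The transitive collapse of $j``V_\chi$ is $V_\chi$, and it sends $j(\Omega)$ to $\Omega$ and $j(C)$ to $C$. So the following hold in $N$:
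\begin{itemize}
\item $j(\theta)=\Omega$, and every uncountable cardinal below $\Omega$ is in $C$.
\item If $\la<\Omega$ is an infinite cardinal, then each $A\subseteq\la$ lies in $V_\chi[g]$ for some $V_\chi$-generic filter $g$ on a poset in $V_\chi$ of rank $<\la^+$.
\end{itemize}
Since $N_\delta=V[G]_\delta$, the same statements hold in $V[G]$, and $j(V_\theta)=V[G]_\Omega$. A $V_\chi$-generic filter on a poset in $V_\chi$ is $V$-generic.
\end{proof}

Clause (3) of the theorem allows us to run Hamkins's argument for $\MP$ (\cite{Ha}) at every cardinal below $\Omega$. The hypothesis $V_\beta\prec V$ in the next proposition is a scheme. In our applications, a set model plays the role of $V$.

\begin{prop}\label{mp}
In Theorem \ref{tower}, suppose also that $V_\beta\prec V$ for all $\beta\in C$. Then $V[G]$ satisfies $\MP$, and so does every extension of $V[G]$ by $\col(\om,\la)$ with $\om\le\la<\Omega$.
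\end{prop}

\begin{proof}
We may assume that $\la$ is a cardinal of $V[G]$. Let $h\subseteq\col(\om,\la)$ be $V[G]$-generic. To treat $V[G]$ itself, take $\la=\om$ and omit $h$. Put $\rho=(\la^+)^{V[G]}=\om_1^{V[G][h]}$. Since $\Omega=j(\theta)$ is a limit cardinal of $V[G]$, we have $\rho<\Omega$, and so $\rho\in C$.

Let $x$ be a real of $V[G][h]$, and suppose that some poset over $V[G][h]$ forces $\varphi(x)$ to be necessary. A nice name for $x$ is coded by a subset of $\la$ in $V[G]$. By Theorem \ref{tower}(3), $x$ belongs to $W=V[g][h]$ for some $g\in V[G]$ that is $V$-generic for a poset in $V_\rho$. Thus $W$ is an extension of $V$ by a poset in $V_\rho$. It follows that $\rho$ is inaccessible in $W$ and that $W_\rho\prec W$.

By Fact \ref{inter}, $W$ is a ground of $V[G][h]$. So in $W$, too, some poset $\bbQ$ forces $\varphi(x)$ to be necessary. Since $W_\rho\prec W$, we can take $\bbQ\in W_\rho$. Then $\p(\bbQ)^W$ is countable in $V[G][h]$, so there is a $W$-generic $H\subseteq\bbQ$ in $V[G][h]$. Now $\varphi(x)$ is necessary in $W[H]$, and $W[H]$ is a ground of $V[G][h]$ by Fact \ref{inter} again. Hence $\varphi(x)$ holds in $V[G][h]$.
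\end{proof}

\section{Supercompact cardinals}

To apply Fact \ref{poveda} we need some indestructibility. Full Laver indestructibility contradicts GCH, which was used in Proposition \ref{stat}. So we use a restricted form of Laver's preparation (\cite{Lv}). Let $\mathrm{sc}(\ka)$ be the following $\Pi_2$ statement:
\begin{quote}
For every cardinal $\la\ge\ka$, if $2^\mu=\mu^+$ for all infinite $\mu\le\la^{++}$, then $\ka$ is $\la$-supercompact.
\end{quote}

\begin{lemma}\label{prep}
Suppose GCH holds and $\ka$ is supercompact. There is a poset of size $\ka$ which forces GCH and ``every $\ka$-directed closed poset forces $\mathrm{sc}(\ka)$''.
\end{lemma}

\begin{proof}
Let $\ell:\ka\to V_\ka$ be a Laver function. Define an Easton support iteration $\seq{\bbS_\gamma:\gamma\le\ka}$ as follows. A stage $\gamma<\ka$ is \emph{active} if $\gamma$ is inaccessible, $\ell``\gamma\subseteq V_\gamma$, and $\ell(\gamma)=\seq{\dot\bbQ,\nu}$, where $\nu$ is an ordinal and $\dot\bbQ$ is an $\bbS_\gamma$-name for a $\gamma$-directed closed poset that forces GCH. At an active stage we force with $\dot\bbQ$. The other stages are trivial.

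We check by induction that every $\bbS_\gamma$ forces GCH. Only the case where $\gamma$ is a limit of active stages needs an argument. By the closure of the tails of the iteration, GCH holds below $\gamma$ in the extension. If $\gamma$ is inaccessible, then $\size{\bbS_\gamma}=\gamma$, and counting names gives GCH from $\gamma$ on. If $\gamma$ is singular, then $\size{\bbS_\gamma}\le\gamma^+$, which gives GCH from $\gamma^+$ on. In this case all $\cf(\gamma)$-sequences of ordinals are added by one proper initial segment of the iteration. So $2^\gamma=\gamma^{\cf(\gamma)}=\gamma^+$ in the extension as well.

Let $V'$ be an extension by $\bbS_\ka$. Any name for a $\ka$-directed closed poset of $V'$ that forces GCH is anticipated by $\ell$. So Laver's master condition argument applies without change, and shows that such a poset preserves the supercompactness of $\ka$.

Now let $\bbQ\in V'$ be any $\ka$-directed closed poset, and $H\subseteq\bbQ$ generic. Suppose that in $V'[H]$, $\la\ge\ka$ is a cardinal and GCH holds up to and including $\mu=\la^{++}$. Passing below a condition, we may assume that $\bbQ$ forces this. For a large regular $\nu$, the poset $\bbQ*\dot\col(\mu^+,\nu)$ is $\ka$-directed closed and forces GCH. So it forces that $\ka$ is supercompact. The collapse adds no $\mu$-sequences over $V'[H]$, and $\p_\ka(\la)$ has at most $\mu$ subsets there. Hence a normal fine measure on $\p_\ka(\la)$ already belongs to $V'[H]$.
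\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume GCH, and let $\Theta$ be a Vop\v{e}nka cardinal. The set $E$ of cardinals that are extendible in $V_\Theta$ is stationary in $\Theta$ (see \cite[Section 24]{Ka}). Apply Lemma \ref{prep} in $V_\Theta$ to some $\ka_0\in E$. The forcing is small, so in the extension $\Theta$ is inaccessible, and the members of $E$ above $\ka_0$ remain extendible in the new $V_\Theta$ and form a stationary set. Choose $\ka_0<\theta<\Omega<\delta$ in $E$ with $V_\Omega\prec V_\Theta$ in this extension.

From now on we regard this $V_\Theta$ as the universe $V$. Since $\Omega$ is extendible, some normal measure on $\Omega$ concentrates on supercompact cardinals (see \cite[Section 23]{Ka}). This measure contains the set
\[
C=\{\beta<\Omega:\beta\text{ is supercompact and }V_\beta\prec V_\Omega\}.
\]
Note that $V_\beta\prec V$ for every $\beta\in C$. Let $p$ be given by Theorem \ref{tower}, let $G\ni p$ be generic, and let $j:V\to N$ be the generic embedding. We show that $V[G]$ is the required model, with $\ka=j(\ka_0)$.

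We have $\ka<j(\theta)=\Omega$. Since $N_\delta=V[G]_\delta$, the cardinal $\Omega$ is measurable in $V[G]$, and GCH holds there below $\delta$. It also holds from $\delta$ on, because $\size{\bbP_{<\delta}}=\delta$.

By elementarity, in $N$ every $\ka$-directed closed poset forces $\mathrm{sc}(\ka)$. In particular every $\delta$-directed closed poset does. By Fact \ref{poveda}, $\mathrm{sc}(\ka)$ holds in $V[G]$. Together with GCH, this shows that $\ka$ is supercompact in $V[G]$.

Clause (2) is Proposition \ref{mp}.

By Fact \ref{usuba}, $V$ and $V[G]$ have the same mantle $\M$, and $\M$ is a ground of $V$. This gives (3). For $\beta\in C$ we have $V_\beta\prec V$, so $V$ is an extension of $\M$ by a poset of rank $<\beta$. Hence $\beta$ is supercompact in $\M$. Now (1) follows from Theorem \ref{tower}(2).
\end{proof}

\section{A consequence and a limitation}

Read contrapositively, Fact \ref{poveda} shows that a similar configuration can be obtained without changing $V_\theta$ at all.

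\begin{cor}
Let $\theta,\Omega,C,\delta$ be as in Theorem \ref{tower}, with $\delta$ supercompact. Suppose $\Theta>\delta$ is inaccessible and $V_\beta\prec V_\Theta$ for all $\beta\in C$. Then some $\delta$-directed closed poset forces that there is an inaccessible $\Theta'>\theta$ such that the following hold in the $V_{\Theta'}$ of the extension:
\begin{enumerate}
\item There is a ground in which all uncountable cardinals below $\theta$ are supercompact.
\item $\MP$ holds, and $\col(\om,\la)$ forces $\MP$ for every infinite $\la<\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
The existence of such a $\Theta'$ is a $\Sigma_2$ statement $\psi(\theta)$. Let $G$ and $j:V\to N$ be as in Theorem \ref{tower}. By that theorem and Proposition \ref{mp}, applied in $V_\Theta$, the cardinal $\Theta$ witnesses $\psi(j(\theta))$ in $V[G]$. By Fact \ref{poveda} for $\neg\psi$, in $N$ some condition of a $\delta$-directed closed poset forces $\psi(j(\theta))$. Restrict the poset to that condition, and use the elementarity of $j$ together with $j(\delta)=\delta$.
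\end{proof}

Finally we turn to Theorem \ref{limit}. Say that an inner model $W$ \emph{$\eta$-covers $\la$} if every countable subset of $\la$ is included in a set $y\in W$ with $\size{y}\le\eta$. The first assertion of the next lemma is an instance of an observation of Hamkins \cite{Ha}, as in \cite[Section 7]{U1}.

\begin{lemma}\label{few}
Suppose $\col(\om,\la)$ forces $\MP$. Then $\size{\p(\la)^\M}\le\la$. If moreover $\la$ is a strong limit cardinal of cofinality $\om$, then there is a ground that does not $\eta$-cover $\la$ for any $\eta<\la$.
\end{lemma}

\begin{proof}
In the collapse extension, let $x$ be a real coding a well-order of type $\la$. The countability of $\p(\la)^\M$ is a statement about $x$. Since $\M$ is forcing invariant, a further collapse makes this statement necessary. So it is already true, and $\size{\p(\la)^\M}\le\la$ in $V$.

For each $A\in\p(\la)\setminus\M$, choose a ground omitting $A$. By Fact \ref{usuba}(1), there is a ground $W$ with $\p(\la)^W=\p(\la)^\M$. For $\eta<\la$, the sets in $\p(\la)^W$ of size $\le\eta$ have altogether at most $\la\cdot\eta^\om=\la$ countable subsets. But $\la^\om>\la$.
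\end{proof}

The next proof uses Solovay's device of a partition into stationary sets, as does the proof of \cite[Proposition 6.1]{U1}.

\begin{lemma}\label{uniform}
Let $\ka$ be strongly compact, and $\gamma>\ka$ a cardinal of cofinality $\om$. Let $K$ be an inner model of ZFC with $(\gamma^+)^K=\gamma^+$. Then there is a single $\eta<\gamma$ such that every ground $W\supseteq K$ given by a poset of size $<\gamma$ $\eta$-covers $\gamma$.
\end{lemma}

\begin{proof}
Let $k:V\to M$ be the ultrapower by a uniform $\ka$-complete ultrafilter on $\gamma^+$. Then $\tau=\sup k``\gamma^+$ is below $k(\gamma^+)$. So $k(K)$ contains a closed unbounded $c\subseteq\tau$ of order type $\le k(\gamma)$. In $V$, $\tau$ has cofinality $\gamma^+$, while $k(\gamma)=\sup k``\gamma$ has cofinality $\om$. Hence $\ot(c)<k(\eta)$ for some cardinal $\eta<\gamma$.

Let $W$ be as in the statement. In $W$, fix pairwise disjoint stationary sets $\seq{S_\xi:\xi<\gamma}$ in $\gamma^+$ consisting of ordinals of cofinality $\om$. They remain stationary in $V$, since the forcing is small. Let $\seq{S^*_\xi:\xi<k(\gamma)}$ be the image of this sequence under $k$, and put
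\[
y=\{\xi<k(\gamma):S^*_\xi\cap c\neq\emptyset\}.
\]
Then $y\in k(W)$, and $y$ has size $\le k(\eta)$ in $M$.

The embedding $k$ is continuous at ordinals of cofinality $\om$. So the set $\{\nu<\gamma^+:k(\nu)\in c\}$ is unbounded and closed under $\om$-limits, and therefore meets every $S_\xi$. It follows that $k``\gamma\subseteq y$. If $\sigma\subseteq\gamma$ is countable, then $k(\sigma)=k``\sigma\subseteq y$. By elementarity, $\sigma$ is included in a set of $W$ of size $\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\ka$ be strongly compact. Consider the limit cardinals $\gamma>\ka$ such that, for every $\eta<\gamma$, some ground given by a poset of size $<\gamma$ fails to $\eta$-cover some $\la<\gamma$. These cardinals form a closed class, which is unbounded by Lemma \ref{few}. Suppose such a $\gamma$ has cofinality $\om$, and an inner model computing $\gamma^+$ correctly is contained in all grounds given by posets of size $<\gamma$. By Lemma \ref{uniform}, there is one $\eta<\gamma$ such that all these grounds $\eta$-cover $\gamma$. This contradicts the choice of $\gamma$.
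\end{proof}

\begin{note}
One might hope to remove the bound in Theorem \ref{main} by a class product of such forcings over a model $K$. Theorem \ref{limit} and its proof show the obstacle. If the tails of the product give grounds that fail to cover cofinally below a limit $\gamma$ of cofinality $\om$, then $(\gamma^+)^K$ must be collapsed, and it must be collapsed inside each of those grounds. We do not know whether this can be done while a smaller cardinal remains strongly compact. In particular, the consistency of $\square\MP$ with a supercompact cardinal remains open.
\end{note}

\end{document}
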